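# Certifying the entanglement structure of quantum fields from finitely many joint measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint measurements of conjugate quadratures give access to all partitions of a bosonic field in one data set. Entanglement witnesses, however, constrain exact expectation values, and a witness optimized on finite data reports entanglement even for the vacuum. We prove a separability bound for the measured sample covariance matrix itself. It holds for non-Gaussian states and correlated shots, needs no bound on energy or higher moments, and covers all quadratic witnesses and all local and non-local partitions at a single confidence level. Its threshold is asymptotically sharp. For $n$ modes with bounded kurtosis, a relative violation $\varepsilon$ is certified with $O(n/\varepsilon^2)$ shots, and no quantum measurement improves this scaling. We also determine the best significance per shot that the joint readout can deliver for any Gaussian state.

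---

Experiments on extended quantum systems can now ask which parts of a field are entangled with which others. Kunkel *et al.* [1] sampled both quadratures of the spin field of a Bose-Einstein condensate in every shot. They adapted the criterion of Duan *et al.* [2] to this readout, minimized it over the analysis angles, and found entanglement between the two halves of the cloud. In a field with many modes one would also like to optimize over mode functions and partitions. Every such optimization fits statistical noise, and the size of that noise depends on higher moments of the unknown state.

For exact expectation values much is known. Second moments decide the separability of Gaussian states [3,4] and bound the entanglement cost of all finite-energy states [5], and further criteria use the whole phase-space distribution [6]. Finite statistics have been treated with Gaussian error models [7], density estimation [8], Fock cutoffs [9], or bounded witness scores [10]. We are not aware of a guarantee that allows the witness and the partition to be chosen from the data while assuming nothing about the state. Here we derive one, with an explicit and asymptotically optimal threshold.

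We consider $n$ modes, for instance pixels or Bogoliubov modes, and put $d=2n$. As in Ref. [1], the readout is taken to sample the Husimi distribution (heterodyne detection). A shot with coherent amplitudes $\alpha_1,\dots,\alpha_n$ gives the vector $z=\sqrt2(\mathrm{Re}\,\alpha_1,\mathrm{Im}\,\alpha_1,\dots)\in\mathbb R^d$. A state with quadrature covariance $V$ has outcome covariance $\Gamma=(V+\mathbb 1)/2$, with $\Gamma=V=\mathbb 1$ for the vacuum. From $M$ shots with sample mean $\bar z$ we form the scatter matrix

$$G=\sum_{i=1}^M (z_i-\bar z)(z_i-\bar z)^T . \tag{1}$$

A *partition* $P$ is any decomposition of the mode space $\mathbb C^n$ into orthogonal subspaces. It may have any number of parts, and these need not be spatial regions. The *source* is an arbitrary joint state of the $nM$ modes of all shots. It is $P$-separable if it is a mixture of product states of the subsystems, where each subsystem comprises its modes in all shots. For independent, identically prepared shots this is ordinary separability. Separable preparations with drifts or correlated technical noise are included as well.

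All quadratic witnesses for $P$ can be combined into one number. For a matrix $A>0$ let

$$s_P(A)=\max\{s:\ A\ge s\,\Gamma_0\ \text{ for the outcome covariance }\Gamma_0\text{ of some }P\text{-product state}\}. \tag{2}$$

Separable states obey $s_P(\Gamma)\ge1$, and every entangled Gaussian state, including bound entangled ones, violates this inequality [3,4]. The quantity $s_P$ is computed by the semidefinite program (S1) in the Supplementary Material (SM), which contains all proofs. Our main result is the counterpart of $s_P(\Gamma)\ge1$ for finite data.

**Theorem 1.** *Let $0<\delta<1$ and suppose that*

$$\tau=\sqrt{M-5}-\sqrt{2n-1}-\sqrt{\ln(1/\delta)}>0 . \tag{3}$$

*For every source, with probability at least $1-\delta$,*

$$s_P(G)>\tau^2\quad\text{for all partitions }P\text{ for which the source is separable.} \tag{4}$$

One may therefore search the continuum of partitions after taking the data and declare entanglement wherever $s_P(G)\le\tau^2$. The probability that even one such declaration is false is at most $\delta$. Independent additive detection noise acts as a random displacement of the source, so it can be left in the data.

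The witness $\mathcal W$ of Ref. [1] is a special case. It is a sum of two variances minus the bound $|\sin\Delta\theta_{\rm L}|+|\sin\Delta\theta_{\rm R}|$, where $\Delta\theta_{\rm L,R}$ are the relative analysis angles in the two halves. Evaluated on the sample covariance $G/(M-1)$ of a separable source, it obeys

$$\mathcal W\ \ge\ -\big(|\sin\Delta\theta_{\rm L}|+|\sin\Delta\theta_{\rm R}|\big)\Big(1-\frac{\tau^2}{M-1}\Big) \tag{5}$$

with probability at least $1-\delta$, for all angles and all local mode functions at once. For $M=10^4$ and $\delta=0.01$, the factor $\tau^2/(M-1)$ is about $0.92$ for two modes and $0.76$ for sixty.

This correction is necessary. Take the vacuum, let $P$ be the partition into single modes, and let $n,M\to\infty$ with $2n/M\to\gamma\in(0,1)$. Then

$$s_P(G)/M\ \to\ (1-\sqrt\gamma)^2\quad\text{in probability,} \tag{6}$$

which is also the limit of $\tau^2/M$ at fixed $\delta$. The uncorrected criterion would thus flag the vacuum with probability tending to one. Moreover, in this limit a threshold that protects against the vacuum on this one partition already protects against all separable sources on all partitions.

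Equation (3) resembles the bound on the smallest singular value of a Gaussian random matrix [11]. It holds for arbitrary states because coherent-state amplitudes are holomorphic, a property long used for uncertainty relations [12]. We combine this with rotations among the shots, which have been used in security proofs for key distribution [13]. The outcome is that the density of $G$, divided by its vacuum form, is nondecreasing along a cone of directions $\mathcal X_P$. This limits the weight that a separable source can put on small scatter matrices.

We now turn to the number of shots needed when the entangled modes are not known in advance. We write $t=\sqrt{\ln(1/\delta)}$ and take $0<\varepsilon<1$.

**Theorem 2.** *Let the shots be independent copies of a state with outcome covariance $\Gamma$.*

*(a) If every linear combination of the components of $z$ has kurtosis at most $\kappa$, a given partition with $s_P(\Gamma)\le1-\varepsilon$ violates Eq. (4) with probability at least $2/3$ once*

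$$M\ge 4\big(\sqrt{2n}+\sqrt\kappa+t+1\big)^2/\varepsilon^2 . \tag{7}$$

*For a Gaussian state and $M\ge(8\sqrt n+5t)^2/\varepsilon^2$, all such partitions violate it simultaneously with probability at least $1-\delta$.*

*(b) Let $n$ be even, $P$ a fixed bipartition into equal halves, $\varepsilon\le1/16$ and $\delta\le1/3$. Suppose a test, using any collective quantum measurement on the $M$ copies, flags each separable Gaussian state with probability at most $\delta$ and each Gaussian state with $s_P(\Gamma)\le1-\varepsilon$ with probability at least $2/3$. Then*

$$M\ge\frac1{\varepsilon^2}\max\Big\{\frac n{256},\ \frac{\tfrac23\ln(1/\delta)-\ln2}{32}\Big\}. \tag{8}$$

The single setting of Ref. [1] is therefore optimal in the worst case, up to a universal factor. The cost is linear in $n$, whereas learning a Gaussian state to fixed accuracy takes of order $n^2$ copies [14].

For a fixed state and many shots, one wants the probability of a false claim to decay as fast as possible. The best exponent is expressed through the cone mentioned above. Let $J$ denote multiplication by $i$ on $\mathbb R^d\cong\mathbb C^n$, and let $\Pi_l$ be the projectors onto the subsystems of $P$. For real symmetric $X$ define

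$$\mathcal X_P=\{X\ge0:\ \Pi_lX\Pi_l\text{ commutes with }J\text{ for all }l\}, \tag{9}$$

$$I_P(\Gamma)=\tfrac12\max_{X\in\mathcal X_P}\big[\ln\det(\mathbb 1+X\Gamma^{-1})-\mathrm{tr}\,X\big]. \tag{10}$$

The cone consists of the covariances of noise that looks phase-insensitive within each subsystem.

**Theorem 3.** *For each $P$ there is a state-independent statistic $\mathcal E(G)$ with $\Pr[\mathcal E\ge1/\delta]\le\delta$ for every $P$-separable source, every $\delta>0$ and every $M\ge2n+2$. For independent copies of any state with finite covariance $\Gamma$,*

$$\liminf_{M\to\infty}M^{-1}\ln\mathcal E\ge I_P(\Gamma)\quad\text{almost surely,} \tag{11}$$

*and $I_P(\Gamma)>0$ exactly when $s_P(\Gamma)<1$. If the state is Gaussian, this rate is optimal: tests on the same data with false-alarm probability at most $e^{-MR}$, $R>I_P(\Gamma)$, detect it with probability tending to zero.*

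For a two-mode squeezed vacuum with squeezing parameter $r$ one finds $I_P=\nu-1-\ln\nu$, where $\nu=(1+e^{-2r})/2$. Rates of this kind are known as statistical strengths in the study of Bell tests [15].

These results turn a joint readout into a simultaneous test of all partitions of a field, with error control that does not rely on a model of the state. They do rely on the model of the readout, which for a spinor condensate means low depletion. The $n$-dimensional mode space must be fixed beforehand, and outcomes must not be fed back into later preparations. The tests see only entanglement that is visible in second moments, and they do not exclude mixtures of states that are separable for different partitions. An extension to the strongly depleted regime remains open.

## Supplementary Material

Matrices on $\mathbb R^d$ are real. The space of symmetric matrices carries the inner product $\mathrm{tr}(AB)$, and $\partial_X$ is the derivative with respect to $G$ in the direction $X$.

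### Dual form of the witness

We show that, for $A>0$,

$$\frac1{s_P(A)}=\max\{\mathrm{tr}(XA^{-1}):\ X\in\mathcal X_P,\ \mathrm{tr}\,X=1\}. \tag{S1}$$

This is a variant of the duality used in Ref. [4]. Let $\mathcal B$ be the space of symmetric matrices that are block diagonal for $P$ and anticommute with $J$. Each diagonal block of a symmetric matrix splits orthogonally into parts that commute and anticommute with $J$. Hence $\mathcal X_P$ is the set of positive semidefinite matrices orthogonal to $\mathcal B$.

Every quantum covariance matrix dominates a pure Gaussian one, so pure Gaussian product states suffice in Eq. (2). Their covariances are the block-diagonal $V>0$ with $JVJ^T=V^{-1}$. Equivalently, $B=(\mathbb 1-V)(\mathbb 1+V)^{-1}$ lies in $\mathcal B$ and $\|B\|<1$, and then $\Gamma_0^{-1}=\mathbb 1+B$.

The condition $A\ge s\Gamma_0$ now reads $sA^{-1}\le\mathbb 1+B$. This already implies $\|B\|<1$, because elements of $\mathcal B$ have spectra symmetric about zero. Rescaling $B$ gives

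$$\frac1{s_P(A)}=\min_{B\in\mathcal B}\lambda_{\max}(A^{-1}-B)=\min_{B\in\mathcal B}\ \max_{X\ge0,\ \mathrm{tr}X=1}\mathrm{tr}\,X(A^{-1}-B).$$

The minimum is attained since $\lambda_{\max}(-B)=\|B\|$. The minimax theorem yields Eq. (S1).

### Distribution of the scatter matrix

Let $M\ge d+2$ and $D=M-d-2$. We show that $G$ has a density $p_0\Psi$ on the positive definite matrices, where

$$p_0(G)\propto(\det G)^{D/2}e^{-\mathrm{tr}\,G/2} \tag{S2}$$

is the Wishart density of the vacuum, $\Psi\ge0$ is smooth, and

$$\partial_X\Psi\ge0\quad\text{for all }X\in\mathcal X_P,\text{ whenever the source is }P\text{-separable.} \tag{S3}$$

The function $\Psi$ does not depend on $P$. This is why no union bound over partitions will be needed.

**Removing the mean:** Apply to the shot index a real orthogonal matrix whose last row is $(1,\dots,1)/\sqrt M$, and discard the last transformed shot. The remaining outcomes are the rows of an $m\times d$ matrix $Z$, with $m=M-1$ and $G=Z^TZ$. On the source this operation is a passive unitary followed by a partial trace. Both are local for every partition, so the resulting state $\omega$ inherits all separability properties.

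Relative to the standard Gaussian measure, $Z$ has the real-analytic density $\psi(Z)=e^{|\alpha|^2}\langle\alpha|\omega|\alpha\rangle$, where $\alpha$ collects all amplitudes. Thus $G$ has the density $p_0\Psi$ with

$$\Psi(Z^TZ)=\int_{O(m)}\psi(OZ)\,dO .$$

Taking $Z$ to be $G^{1/2}$ padded with zero rows shows that $\Psi$ is smooth.

**Monotonicity:** Fix $X\in\mathcal X_P$ and let $\xi$ be $X^{1/2}$ applied to a uniform point on the sphere of radius $\sqrt d$. Then $\xi$ is bounded and $\mathbb E\,\xi\xi^T=X$. The law of $\Pi_l\xi$ depends only on $\Pi_lX\Pi_l$, so it is invariant under the phase rotations $e^{\theta J}$.

Fix $Z$ and a unit vector $e\in\mathbb R^m$. For a pure product state,

$$\psi(Z+ex^T)=\prod_l|F_l(\Pi_lx)|^2$$

with entire functions $F_l$. Since $\ln|F_l|$ is subharmonic on complex lines, phase invariance gives $\mathbb E\ln|F_l(\sqrt\epsilon\,\Pi_l\xi)|\ge\ln|F_l(0)|$ for every $\epsilon>0$. Summing over $l$ and using Jensen's inequality, we find

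$$\mathbb E\,\psi(Z+\sqrt\epsilon\,e\xi^T)\ge\psi(Z). \tag{S4}$$

This inequality is linear and trace-norm continuous in $\omega$, so it holds for all $P$-separable states. It is valid for all $Z$ and $e$ and therefore survives the average over $O(m)$. As $m>d$, we can choose $e$ with $Z^Te=0$. Then Eq. (S4) becomes $\mathbb E\,\Psi(G+\epsilon\,\xi\xi^T)\ge\Psi(G)$. Differentiating at $\epsilon=0$ proves Eq. (S3).

### Finite-sample separability bound

Here we prove Theorem 1. Let $\mathcal C$ consist of the nonzero elements of all cones $\mathcal X_P$ for which the source is $P$-separable. It contains $\mathbb 1$, because every source is separable for the partition with one part. Put

$$Y=G^{-1},\qquad h(G)=\sup_{X\in\mathcal C}\frac{\mathrm{tr}(XY)}{\mathrm{tr}\,X}.$$

By Eq. (S1) we must show $\Pr[h\ge\tau^{-2}]\le\delta$. With $b=\sqrt{d-1}$, $y_j=\sqrt{M-5-2j}$ and $\sigma_j=y_j-b$, we will derive

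$$\sigma_j^2\ \mathbb E\,h^{j+1}\le\mathbb E\,h^j\qquad\text{for all integers }j\ge0\text{ with }\sigma_j>0 . \tag{S5}$$

By monotone convergence along a countable dense subset, we may assume for this that $\mathcal C=\{X_1,\dots,X_N\}$ is finite, with $X_1=\mathbb 1$.

We integrate by parts against the Wishart density, as in the Stein–Haff identity [16], along a direction that follows a smoothed extreme eigenvalue. Such smoothing is familiar from barrier methods [17]. The additional difficulty here is that the direction must stay in the cone generated by $\mathcal C$.

**Choice of direction:** Fix an integer $k\ge0$. Let $L=L(G)$ minimize

$$F(Y,L)=\int_{\mathbb C^d}(x^\dagger Yx)^k\,e^{-x^\dagger Lx}\,dx$$

over real symmetric $L>0$ with $\mathrm{tr}(LX_i)\le\mathrm{tr}\,X_i$ for all $i$. This set is convex, contains $\mathbb 1$, and is bounded because $\mathrm{tr}\,L\le d$. The function $F$ has a positive definite Hessian in $L$ and diverges as $L$ becomes singular. So the minimizer exists and is unique.

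For $Y$ in a compact set of positive definite matrices, the minimizers stay in a compact convex set on which $F$ is smooth and uniformly strongly convex. Adding the first-order optimality inequalities for two values of $Y$ then shows that $L(G)$ is locally Lipschitz.

Let $\langle\cdot\rangle$ denote the average with the normalized integrand at the minimizer, and set

$$q=x^\dagger Yx,\qquad X(G)=\langle xx^\dagger\rangle .$$

The matrix $X$ is real by the symmetry $x\mapsto\bar x$, it is locally Lipschitz in $G$, and $\mathrm{tr}(XY)=\langle q\rangle$. By the Karush–Kuhn–Tucker conditions, $X$ is a nonnegative combination of those $X_i$ whose constraints are active. Together with Eq. (S3) and homogeneity in $x$, this gives

$$\partial_X\Psi\ge0,\qquad \mathrm{tr}\,X=\mathrm{tr}(LX)=\langle x^\dagger Lx\rangle=k+d . \tag{S6}$$

Let $\lambda_1\ge\dots\ge\lambda_d>0$ be the eigenvalues of $Y^{1/2}L^{-1}Y^{1/2}$. Since $Y\le\lambda_1L$, the constraints on $L$ imply $h\le\lambda_1$.

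**Moments of the auxiliary distribution:** Write $w=Y^{1/2}x$ in a real orthonormal eigenbasis of $Y^{1/2}L^{-1}Y^{1/2}$. The phases of the $w_i$ are uniform, and independent of each other and of the moduli. The variables $u_i=|w_i|^2$ are distributed as independent exponentials of means $\lambda_i$, reweighted by $q^k$ with $q=\sum_iu_i$.

Let $a_\ell$ be the Taylor coefficients of $\prod_i(1-\lambda_i\zeta)^{-1}$. For fixed $i$, let $a'_\ell$ and $a''_\ell$ be the coefficients with one and two extra factors $(1-\lambda_i\zeta)^{-1}$. Coefficients with negative index are zero. Before reweighting, the means of $q^\ell$, $u_iq^\ell$ and $u_i^2q^\ell$ are

$$\ell!\,a_\ell,\qquad \lambda_i\,\ell!\,a'_\ell,\qquad 2\lambda_i^2\,\ell!\,a''_\ell .$$

All three sequences $a,a',a''$ are convolutions of geometric sequences and hence log-concave. Also $a_{k+1}\ge\lambda_1a_k$, since the difference is a coefficient of the product without its first factor. It follows that

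$$\langle q\rangle=(k+1)\frac{a_{k+1}}{a_k}\ge(k+1)h,\qquad \langle q^2\rangle\le\frac{k+2}{k+1}\langle q\rangle^2 . \tag{S7}$$

Put $\Delta=(a''_{k-1})^2-a''_ka''_{k-2}\ge0$. Substituting $a'_\ell=a''_\ell-\lambda_ia''_{\ell-1}$ and $a_\ell=a'_\ell-\lambda_ia'_{\ell-1}$ gives the identities

$$(a'_k)^2-a_ka''_k=\lambda_i^2\Delta,\qquad (a'_{k-1})^2-a_ka''_{k-2}=\Delta .$$

They imply, respectively,

$$\langle u_i^2\rangle\le2\langle u_i\rangle^2,\qquad \langle u_i^2/q^2\rangle\le\frac{2k}{k-1}\langle u_i/q\rangle^2\quad(k\ge2). \tag{S8}$$

Let $E_\beta$ be an orthonormal basis of the symmetric matrices and $f_\beta=w^\dagger E_\beta w$. Then

$$\sum_\beta f_\beta^2=\mathrm{tr}\,(\mathrm{Re}\,ww^\dagger)^2=\tfrac12\big(q^2+|w^Tw|^2\big).$$

Averaging over the phases turns $|w^Tw|^2$ into $\sum_iu_i^2$ and $ww^\dagger$ into $\mathrm{diag}(u_i)$. With Eqs. (S7) and (S8) and $\sum_i\langle u_i/q\rangle=1$, we obtain

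$$\sum_\beta\mathrm{Var}\,f_\beta=\frac{\langle q^2\rangle}2+\sum_i\Big(\frac{\langle u_i^2\rangle}2-\langle u_i\rangle^2\Big)\le\frac{k+2}{2(k+1)}\langle q\rangle^2, \tag{S9}$$

$$\sum_\beta\mathrm{Var}\,\frac{f_\beta}q=\frac12+\sum_i\Big(\frac{\langle u_i^2/q^2\rangle}2-\langle u_i/q\rangle^2\Big)\le\frac{k+1}{2(k-1)}\quad(k\ge2). \tag{S10}$$

For every $k$, the left side of Eq. (S10) is also at most $1$.

**Divergence of the direction field:** We claim that, almost everywhere,

$$2\,\mathrm{div}X\ge-(k+2)\langle q\rangle , \tag{S11}$$

where $\mathrm{div}X$ is the trace of the linear map $dG\mapsto dX$.

Consider the set of $G$ with a given set $S$ of active constraints, and let $T$ be the orthogonal complement of $\{X_i:i\in S\}$. On this set, $\mathrm{tr}(LX_i)$ is constant for $i\in S$, and $\mathrm{tr}(BX)=0$ for $B\in T$. The derivative of a Lipschitz function vanishes almost everywhere on a level set. So at almost every such $G$ we have $dL\in T$ and $dX\perp T$ for all $dG$.

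Differentiating the average gives

$$dX=\mathrm{Cov}\big(\mathrm{Re}\,xx^\dagger,\ k\,x^\dagger dY\,x/q-x^\dagger dL\,x\big).$$

Let $\mathcal N$ be the span of the constants and the functions $x^\dagger Bx$, $B\in T$. Let $Q$ be the orthogonal projector onto $\mathcal N^\perp$ in $L^2(\langle\cdot\rangle)$. The condition $dX\perp T$ says that the second argument of the covariance, once centered, lies in $\mathcal N^\perp$. Since $x^\dagger dL\,x\in\mathcal N$, this centered function equals $k\,Q(x^\dagger dY\,x/q)$.

Using $dY=-Y\,dG\,Y$, we get

$$Y^{1/2}dX\,Y^{1/2}=-k\,\Big\langle \mathrm{Re}(ww^\dagger)\ Q\big(w^\dagger Y^{1/2}dG\,Y^{1/2}w/q\big)\Big\rangle .$$

The same congruence acts on $dG$ and $dX$, so it does not change the trace of the map. As $Q$ is a contraction that annihilates constants, the Cauchy–Schwarz inequality gives

$$-\mathrm{div}X=k\sum_\beta\big\langle f_\beta\,Q(f_\beta/q)\big\rangle\le k\Big(\sum_\beta\mathrm{Var}f_\beta\Big)^{1/2}\Big(\sum_\beta\mathrm{Var}\frac{f_\beta}{q}\Big)^{1/2}.$$

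For $k\ge2$, Eqs. (S9) and (S10) bound $-2\,\mathrm{div}X$ by $k\sqrt{(k+2)/(k-1)}\,\langle q\rangle$. This is at most $(k+2)\langle q\rangle$ because $k^2\le(k+2)(k-1)$. For $k=1$ the bound is $\sqrt3\langle q\rangle$, and for $k=0$ it is zero. This proves Eq. (S11).

**Integration by parts:** Let $g\ge0$ be Lipschitz with compact support in the positive definite matrices. The integral of $\mathrm{div}(p_0\Psi gX)$ vanishes. Dropping the nonnegative term containing $\partial_X\Psi$ and using Eq. (S2) gives

$$\mathbb E\Big[2\,\partial_Xg+g\big(2\,\mathrm{div}X+D\langle q\rangle-\mathrm{tr}\,X\big)\Big]\le0 . \tag{S12}$$

We take $g=h^j\eta(h)\,\chi(\mathrm{tr}\,G/\Lambda)$. Here $\eta$ and $\chi$ are smooth nonincreasing cutoffs on $[0,\infty)$ with compact support, equal to one near zero. The support of $g$ is compact because $\mathrm{tr}\,Y\le d\,h$.

Almost everywhere, $\partial_Xh=-\mathrm{tr}(X_iYXY)/\mathrm{tr}\,X_i$ for a maximizing index $i$. From $0\le YXY\le\langle q\rangle Y$ we get $-h\langle q\rangle\le\partial_Xh\le0$. Since $\eta'\le0$,

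$$\partial_X\big(h^j\eta(h)\big)\ge-j\,h^j\eta(h)\langle q\rangle .$$

The derivative of the factor $\chi$ contributes $O(1/\Lambda)$ because $\mathrm{tr}\,X=k+d$. We insert Eqs. (S6) and (S11) and let $\Lambda\to\infty$. This is justified since $\langle q\rangle\le(k+d)\,\mathrm{tr}\,Y$ is bounded where $\eta(h)\neq0$. The result is

$$(D-2j-k-2)\ \mathbb E\big[h^j\eta(h)\langle q\rangle\big]\le(k+d)\ \mathbb E\big[h^j\eta(h)\big].$$

The prefactor on the left equals $y_j^2-b^2-k$. If it is positive, Eq. (S7) and $\eta\uparrow1$ give

$$\frac{k+1}{k+1+b^2}\,\big(y_j^2-b^2-k\big)\ \mathbb E\,h^{j+1}\le\mathbb E\,h^j .$$

Choose $k=\lfloor b\sigma_j\rfloor$. The first factor is then at least $\sigma_j/y_j$. The second is at least $\sigma_j(y_j+b)-b\sigma_j=\sigma_jy_j>0$. This proves Eq. (S5).

**Tail bound:** We have $\tau=\sigma_0-t$. Let $p$ be the number of integers $j\ge0$ with $\sigma_j>\tau$. Markov's inequality and Eq. (S5) give

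$$\Pr[h\ge\tau^{-2}]\le\tau^{2p}\,\mathbb E\,h^p\le\prod_{j<p}(\tau/\sigma_j)^2 .$$

Put $y_*=y_0-t$. Since $\ln(\sigma_j/\tau)$ decreases with $j$, the sum over $j<p$ dominates the corresponding integral. With $y=\sqrt{M-5-2j}$ and $\ln x\ge1-1/x$,

$$\sum_{j<p}\ln\frac{\sigma_j}\tau\ \ge\int_{y_*}^{y_0}y\,\ln\frac{y-b}{y_*-b}\,dy\ \ge\int_{y_*}^{y_0}(y-y_*)\,dy=\frac{t^2}2 .$$

The probability is therefore at most $e^{-t^2}=\delta$, which completes the proof of Theorem 1.

### Sharpness of the threshold

The lower bound in Eq. (6) follows from Theorem 1. For the upper bound, note that $G$ is a standard Wishart matrix for the vacuum. Let $X_0$ project onto the eigenvectors of its $\ell=\lceil\sqrt d\,\rceil$ smallest eigenvalues, the largest of which we call $g_\ell$. Let $B_l$ be the traceless part of the $l$-th diagonal $2\times2$ block of $X_0$. Then

$$X=X_0+\bigoplus_l\big(\|B_l\|\mathbb 1-B_l\big)$$

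lies in $\mathcal X_P$ and satisfies $X\ge X_0$.

The law of $X_0$ is orthogonally invariant and $\mathrm{tr}\,X_0^2=\ell$. Hence $\mathbb E\|B_l\|^2=2\,\mathbb E(X_0)_{12}^2\le2\ell/[d(d-1)]$, which gives $\mathbb E\,\mathrm{tr}(X-X_0)\le2\sqrt\ell$. By Eq. (S1),

$$s_P(G)\le\frac{\mathrm{tr}\,X}{\mathrm{tr}(XG^{-1})}\le g_\ell\,\frac{\mathrm{tr}\,X}\ell=g_\ell\,(1+o(1))$$

in probability. Since $\ell=o(d)$, the Marchenko–Pastur law [18], whose lower edge is $(1-\sqrt\gamma)^2$, gives $g_\ell/M\le(1-\sqrt\gamma)^2+o(1)$. This proves Eq. (6).

### Number of shots

**Sufficient number:** The assumptions of Theorem 2(a) imply $M\ge9$, so $\tau\ge\sqrt M-1-\sqrt d-t$. Since $\sqrt{1-\varepsilon}\le1-\varepsilon/2$, a bound $s_P(G)\le(1-\varepsilon)(\sqrt M+c)^2$ with $c\ge0$ implies $s_P(G)\le\tau^2$ as soon as

$$\varepsilon\sqrt M\ge2\big(c+\sqrt d+t+1\big). \tag{S13}$$

Let $X$ attain Eq. (S1) for $A=\Gamma$ and put $H=\Gamma^{-1}X\Gamma^{-1}$. The Cauchy–Schwarz inequality gives $(\mathrm{tr}\,X\Gamma^{-1})^2\le\mathrm{tr}(XG^{-1})\,\mathrm{tr}(HG)$. With $\mu=\mathbb E z$ it follows that

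$$\frac{s_P(G)}{s_P(\Gamma)}\le\frac{\mathrm{tr}(HG)}{\mathrm{tr}(H\Gamma)}\le\sum_{i=1}^M\frac{(z_i-\mu)^TH(z_i-\mu)}{\mathrm{tr}(H\Gamma)} .$$

Each summand has mean one. By Minkowski's inequality in an eigenbasis of $H$, its second moment is at most $\kappa$. By Chebyshev's inequality, the sum is at most $M+\sqrt{3\kappa M}\le(\sqrt M+\sqrt\kappa)^2$ with probability at least $2/3$. Taking $c=\sqrt\kappa$ gives Eq. (7).

For Gaussian states we use that the norm of a standard Gaussian $m\times d$ matrix exceeds $\sqrt m+\sqrt d+x$ with probability at most $e^{-x^2/2}$ [11]. Thus $G\le(\sqrt M+\sqrt d+\sqrt2\,t)^2\,\Gamma$ with probability at least $1-\delta$. Each $s_P$ is monotone and homogeneous, so $c=\sqrt d+\sqrt2\,t$ works for all $P$ at once. Condition (S13) then follows from $\varepsilon\sqrt M\ge8\sqrt n+5t$.

**Necessary number:** We reduce Theorem 2(b) to a classical covariance test and apply the standard second-moment argument for such tests [19].

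Pair each left mode with a right mode. Let $\Pi_-$ project onto the $n$-dimensional real subspace of vectors that have the form $(x,y,-x,y)$ on each pair, and let $\Pi_+=\mathbb 1-\Pi_-$. For a unit vector $v$ in the range of $\Pi_-$, consider the centered Gaussian states

$$V_{\rm sep}=\Pi_-+2\Pi_+,\qquad V_v=V_{\rm sep}-4\varepsilon\,vv^T .$$

Both arise from the two-mode squeezed vacua with covariance $\tfrac12\Pi_-+2\Pi_+$ by a Gaussian displacement in the range of $\Pi_-$. Up to a common factor, the displacement covariances are $\mathbb 1$ and $\mathbb 1-\theta vv^T$, with $\theta=8\varepsilon\le\tfrac12$. Any quantum test can be simulated from the $M$ displacement vectors, so it suffices to bound tests on these classical samples.

The first state is separable because $V_{\rm sep}\ge\mathbb 1$. For the second, let $\tilde J$ act as $J$ on the left half and as $-J$ on the right half. It preserves the range of $\Pi_-$. The projector onto the span of $v$ and $\tilde Jv$ commutes with $\tilde J$, so it lies in $\mathcal X_P$. Equation (S1) gives

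$$1/s_P\ge\tfrac12\big[(1-2\varepsilon)^{-1}+1\big]\ge(1-\varepsilon)^{-1},$$

and the test must flag every $V_v$ with probability at least $2/3$.

Draw $v,v'$ independently and uniformly from $\{\pm n^{-1/2}\}^n$, in an orthonormal basis of the range of $\Pi_-$. Suppose $M\le n/(4\theta^2)=n/(256\varepsilon^2)$. By Gaussian integration, the $\chi^2$ divergence of the averaged alternative from the separable case obeys

$$1+\chi^2=\mathbb E\big[1-\theta^2(v\cdot v')^2\big]^{-M/2}\le\mathbb E\,e^{M\theta^2(v\cdot v')^2}\le(1-2M\theta^2/n)^{-1/2}\le\sqrt2 .$$

Here we used that $v\cdot v'$ is sub-Gaussian with variance parameter $1/n$. The total variation distance is then at most $\tfrac12(\sqrt2-1)^{1/2}<\tfrac13$, whereas the test requires at least $\tfrac23-\delta\ge\tfrac13$. This proves the first bound in Eq. (8).

For fixed $v$, the relative entropy of the samples with respect to the separable case is $\tfrac M2[-\theta-\ln(1-\theta)]\le32M\varepsilon^2$. By data processing it is at least $\tfrac23\ln(1/\delta)-\ln2$. This proves the second bound.

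### Optimal significance

**Validity and rate:** For $X\in\mathcal X_P$ define

$$e_X(G)=\frac{p_0(G+X)}{p_0(G)}=\det(\mathbb 1+XG^{-1})^{D/2}\,e^{-\mathrm{tr}X/2}.$$

For a $P$-separable source, Eq. (S3) gives

$$\mathbb E\,e_X=\int p_0(G+X)\Psi(G)\,dG\le\int p_0(G+X)\Psi(G+X)\,dG\le1 .$$

Choose a dense sequence $X^{(1)},X^{(2)},\dots$ in $\mathcal X_P$ and set $\mathcal E=\sum_{i\ge1}2^{-i}e_{MX^{(i)}}$. Then $\mathbb E\,\mathcal E\le1$, and Markov's inequality gives the first claim of Theorem 3.

For independent copies, $G/M\to\Gamma$ almost surely. Hence $M^{-1}\ln e_{MX}$ converges to the objective of Eq. (10) at $X$, and Eq. (11) follows by density. This objective is concave and vanishes at $X=0$, where its derivative along $X$ is $\tfrac12(\mathrm{tr}\,X\Gamma^{-1}-\mathrm{tr}\,X)$. By Eq. (S1), $I_P>0$ exactly when $s_P(\Gamma)<1$.

**Converse:** The objective tends to $-\infty$ as $\mathrm{tr}\,X\to\infty$, so it has a maximizer $X_*$. With $\Gamma_*=\Gamma+X_*$, the optimality conditions are

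$$\mathrm{tr}(X\Gamma_*^{-1})\le\mathrm{tr}\,X\quad\text{for all }X\in\mathcal X_P,\qquad\text{with equality for }X=X_* . \tag{S14}$$

Thus $s_P(\Gamma_*)\ge1$, and $\Gamma_*$ is the outcome covariance of a Gaussian product state with Gaussian random displacements. This state is separable, and we give it the same mean as the Gaussian state under test. The relative entropy between the two outcome distributions is

$$\tfrac12\big[\ln\det(\Gamma_*\Gamma^{-1})-\mathrm{tr}(X_*\Gamma_*^{-1})\big]=I_P(\Gamma).$$

Let $I_P<R'<R$. A test with false-alarm probability at most $e^{-MR}$ has detection probability at most $e^{-M(R-R')}$ plus the probability that the log-likelihood ratio exceeds $MR'$. The latter tends to zero by the law of large numbers. This completes the proof of Theorem 3.

For the two-mode squeezed vacuum, $\Gamma=\nu\Pi_-+\nu'\Pi_+$ with $\nu'\ge1$. The matrix $X_*=(1-\nu)\Pi_-$ lies in $\mathcal X_P$ and satisfies Eq. (S14), which gives $I_P=\nu-1-\ln\nu$.
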